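\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\dd}{{\rm d}}
\newcommand{\wt}{\widetilde}
\newcommand{\pa}{\partial}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Unfoldings by squaring Higgs fields]
{Unfoldings by squaring Higgs fields: a short proof of the
Hertling--Manin theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Short proofs are given of the theorem of Hertling and Manin on universal
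unfoldings of meromorphic connections and of their construction theorem
for Frobenius manifolds, both in the holomorphic category and under the
original hypotheses. The unfolding is built by repeatedly adjoining the
square of a Higgs endomorphism, with one explicit quadratic evolution
equation. The map by which it induces another unfolding is defined by the
vanishing of one residue. No normal form of the connection is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

\noindent
Let $(M,0)$ be a germ of a complex manifold. A {\it $(TE)$-structure}
over it is a vector bundle on $(\C,0)\times(M,0)$ with a flat connection
which has a pole of Poincar\'e rank 1 along $\{0\}\times M$. The leading
coefficients of the connection are commuting endomorphisms $\UU$ and
$C_X$, $X\in T_0M$, of the fiber $K_0$ at the origin. Every Frobenius
manifold carries such a structure \cite[Lecture 3]{Du}. There $-C_X$ is
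the multiplication by $X$, so the $C_X$ form an algebra, which contains
$\one$ and $\UU$. After restriction to a submanifold they form only a
vector space.

Hertling and Manin showed that the restriction can be undone if these
endomorphisms have a common cyclic vector $\zeta$ and
$X\mapsto C_X\zeta$ is injective. The $(TE)$-structure then has a universal
unfolding \cite[Theorem 2.5]{HM}. From this they deduced that suitable
initial data on $M$ extend to a unique Frobenius manifold
\cite[Theorem 4.5]{HM}. These two results are the theorems \ref{unfolding}
and \ref{construction} below. For $M$ a point the first is due to Malgrange
\cite{Mal}. The second contains Dubrovin's construction of semisimple
Frobenius manifolds, and its uniqueness part descends from the
reconstruction theorem \cite[Theorem 3.1]{KM}.

The proof in \cite{HM} begins, as in \cite{Mal}, by extending the bundle
to a trivial bundle on $\P^1\times M$ with additional logarithmic poles at
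$1$ and $\infty$. The rigidity of such poles carries the extension over
to all unfoldings. Flatness becomes a list of fourteen families of matrix
equations. They are solved order by order, and the formal solution is then
shown to satisfy a Cauchy--Kovalevski system. Logarithmic and mixed
variants of the theorems are in \cite{Re} and \cite{Sh}. The recent formal
version \cite{HLYZZ} dispenses with the pole at $1$. It keeps the plan of
\cite{HM} and the use of a distinguished frame, and it does not address
convergence. Other formal reconstruction theorems are
\cite[Theorem 4.9]{Ir} and \cite{Gi}.

The proof in chapter \ref{s2} stays near $z=0$, where $z$ is the
coordinate on $\C$, and works in an arbitrary frame. It rests on two
observations.

(a) A vector space of commuting matrices which is closed under squaring
is closed under multiplication. So the main task for existence is to add
one parameter $y$ whose Higgs endomorphism is the square of a given one.
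This is done by the matrix Hopf equation $\pa_yA=\pa_t(A^2)$ together with
linear equations for the other coefficients of the connection, see
\eqref{hopf}. The cyclic vector plays no role in this step.

(b) Away from $z=0$, parallel transport identifies the fibers of any two
unfoldings. Apply this identification to $\zeta$ and require the residue at
$z=0$ to vanish. These are $\dim K_0$ equations, and they define the
inducing map. Because $\zeta$ is cyclic, they force the whole polar part
to vanish.

Thus the extension to $\P^1$, the logarithmic poles and the construction of
a formal solution all disappear. Like \cite{HM}, we use the
Cauchy--Kovalevski theorem. Beyond it we need only linear differential
equations, the implicit function theorem and elementary function theory.
Chapter \ref{s3} shows that pairings extend to unfoldings; it is not used
afterwards. Chapter \ref{s4} proves the construction theorem. There the
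metric and the flat structure come for free, because \eqref{hopf} is
invariant under transposition and does not contain $z$.

Several ingredients are known. Reaching new directions as products of old
ones is the idea of \cite{KM} and \cite{HM}. The twist and the rescaling
in lemma \ref{step} are standard, cf.\ \cite[Lemma 3.10 and ch.~5]{He2},
and so is the propagation of constraints by the Bianchi identity. The
residue in (b) is a relative of Barannikov's flat coordinates \cite{Ba} and
of the map $\psi$ in the proof of \cite[Theorem 2.5]{HM}. Lemma \ref{pole}
is close to the induction in the proof of \cite[Lemma 3.2]{HM}. Lemma
\ref{dictionary} is the well known dictionary of \cite[ch.~VII]{Sab},
\cite{Ba}, \cite[ch.~5]{He1}; its proof is included. What seems to be new
is the reduction to \eqref{hopf} and the proof of universality without a
normal form.

\bigskip
\noindent
{\bf Index of definitions.}\\
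Frobenius type structure, Frobenius manifold: def.~\ref{defFrob}.\\
Regular function: before lemma \ref{pole}.\\
Special form: \eqref{special}.\\
$(TE)$-structure, (universal) unfolding: def.~\ref{defTE}.\\
$(TEP(w))$-structure: def.~\ref{defTEP}.

\section{Universal unfoldings}\label{s2}

\noindent
We recall the notions of \cite[ch.~2]{HM}. Let $t=(t_1,\dots,t_m)$,
$m\geq0$, be coordinates on $(M,0)$. Write $\pa_0=\pa/\pa z$ and
$\pa_i=\pa/\pa t_i$. The indices $i,j$ run from $1$ to $m$, the indices
$a,b$ from $0$ to $m$.

\begin{definition}\label{defTE}
(a) A {\it $(TE)$-structure} over $(M,0)$ is a germ of a holomorphic vector
bundle $H\to(\C,0)\times(M,0)$ of rank $n\geq1$ with a meromorphic
connection which in a holomorphic frame reads $\dd+\Omega$, where
\begin{equation}\label{TE}
\Omega=A_0\frac{\dd z}{z^2}+\sum_iA_i\frac{\dd t_i}{z},
\qquad \dd\Omega+\Omega\wedge\Omega=0,
\end{equation}
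and the $A_a(z,t)$ are holomorphic $n\times n$ matrices. On
$K:=H|_{z=0}$ one has the endomorphism $\UU:=A_0(0,t)$ and the
{\it Higgs field} $C_X:=\sum_i X_iA_i(0,t)$ for $X=\sum_i X_i\pa_i$.

(b) An {\it unfolding} of $H$ is a $(TE)$-structure over some
$(M\times\C^l,0)$, $l\geq0$, with an identification of its restriction to
$M=M\times\{0\}$ with $H$.

(c) Let $\wt H$ and $H'$ be unfoldings with bases $\wt M$ and $M'$, and let
$\varphi:(M',0)\to(\wt M,0)$ be a holomorphic map which is the identity on
$M$. Then $\wt H$ {\it induces} $H'$ via $\varphi$ if there is an
isomorphism $H'\to\varphi^*\wt H$ of $(TE)$-structures which is the identity
on $H$. An unfolding is {\it universal} if it induces every unfolding via
exactly one map.
\end{definition}

The endomorphisms $\UU$ and $C_X$ do not depend on the frame. They commute,
as one sees from the most singular term in each component of
$\dd\Omega+\Omega\wedge\Omega$.

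\begin{theorem}\label{unfolding}
{\rm (Hertling--Manin)}
Let $H$ be a $(TE)$-structure over $(M,0)$, and let $\zeta$ be a vector in
the fiber $K_0$ of $K$ at $0$ with the following properties.
\begin{itemize}
\item[(IC)] The map $T_0M\to K_0$, $X\mapsto C_X\zeta$, is injective.
\item[(GC)] $\zeta$ is a cyclic vector for the subalgebra of $\End(K_0)$
generated by $\one$, $\UU$ and the $C_X$, $X\in T_0M$.
\end{itemize}
Then $H$ has a universal unfolding. An unfolding with base $\wt M$ and
Higgs field $\wt C$ is universal if and only if the map
\begin{equation}\label{period}
T_0\wt M\to K_0,\qquad X\mapsto\wt C_X\zeta,
\end{equation}
is bijective.
\end{theorem}

Fix a frame of $H$, so that $K_0=\C^n$. It extends to a frame of any
unfolding. So an unfolding is given by a flat form
\begin{equation}\label{shape}
\Omega'=A'_0\frac{\dd z}{z^2}+\sum_iA'_i\frac{\dd t_i}{z}
+\sum_{\alpha=1}^lB'_\alpha\frac{\dd y_\alpha}{z}
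\end{equation}
with matrices $A'_a,B'_\alpha$ holomorphic in $(z,t,y)$, which restricts to
$\Omega$ on $y=0$. An unfolding $\wt\Omega$ induces $\Omega'$ via $\varphi$
if and only if there is a holomorphic matrix germ $G(z,t,y)$ with
\begin{equation}\label{gauge}
\dd G=G\,\Omega'-(\varphi^*\wt\Omega)\,G,\qquad G|_{y=0}=\one .
\end{equation}

We need one lemma for existence and one for universality. The first uses
the Cauchy--Kovalevski theorem (e.g.\ \cite[ch.~1]{Fo}) in this form: if $f$
is a polynomial map, then the system $\pa_y\Phi=f(\Phi,\pa\Phi/\pa x)$ for a
vector valued function $\Phi$ of $(x,y)\in(\C^r\times\C,0)$ has exactly one
holomorphic solution germ with a given holomorphic initial value
$\Phi(x,0)$.

\begin{lemma}\label{step}
Let $\Omega$ be any $(TE)$-structure, and let $F\in\End(K_0)$ be $\one$ or
$\UU$ or $C_X^2$ with $0\neq X\in T_0M$. Then $\Omega$ has an unfolding in
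one parameter $y$ whose Higgs field in the direction $\pa_y$ is $F$ at the
origin.
\end{lemma}

\begin{proof}
For $F=\one$ take $\Omega+\dd(y/z)\one$. For $F=\UU$ take the pullback of
$\Omega$ by $(z,t,y)\mapsto(e^yz,t)$.

For $F=C_X^2$ choose the coordinates so that $X=\pa_1$. Write
$\{A,B\}=AB+BA$. Extend $A_0,\dots,A_m$ to holomorphic germs in $(z,t,y)$
by solving the Cauchy--Kovalevski system
\begin{equation}\label{hopf}
\pa_yA_a=\{A_1,\pa_1A_a\}+\delta_{a0}A_1^2,\qquad a=0,\dots,m.
\end{equation}
Put $\Omega_0=A_0/z^2$, $\Omega_i=A_i/z$ and
$\Omega_y=A_1^2/z=z\Omega_1^2$. It remains to show that
$\Omega_0\dd z+\sum_i\Omega_i\dd t_i+\Omega_y\dd y$ is flat.

For $\mu,\nu\in\{0,\dots,m,y\}$ let $D_\mu=\pa_\mu+[\Omega_\mu,\,\cdot\,]$,
and let $R_{\mu\nu}=\pa_\mu\Omega_\nu-D_\nu\Omega_\mu$ be the curvature.
The system \eqref{hopf} and the Leibniz rule for $D_a$ give, respectively,
\[
\pa_y\Omega_a=\{A_1,\pa_1\Omega_a\}+\delta_{a0}\Omega_1^2,\qquad
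D_a\Omega_y=\{A_1,D_a\Omega_1\}+\delta_{a0}\Omega_1^2 .
\]
The difference of these equations is
\begin{equation}\label{curv}
R_{ya}=\{A_1,R_{1a}\}.
\end{equation}
The $R_{ab}$ have entries in $\C\{z,t,y\}[z^{-1}]$ and vanish on $y=0$,
because $\Omega$ is flat. Suppose that they are all divisible by $y^k$,
$k\geq1$. By \eqref{curv} so are the $R_{ya}$. By the Bianchi identity
\[
\pa_yR_{ab}=D_aR_{yb}-D_bR_{ya}-[\Omega_y,R_{ab}]
\]
so are the $\pa_yR_{ab}$. Then the $R_{ab}$ are divisible by $y^{k+1}$.
Hence $R_{ab}=0$, and \eqref{curv} gives $R_{ya}=0$.
\end{proof}

Let $\Delta$ be a disc around $z=0$, $\Delta^*=\Delta-\{0\}$, and let $N$
be a polydisc around $0$ with coordinates $(t,y)$. Call a holomorphic
function on $\Delta^*\times N$ {\it regular} if it extends holomorphically
to $\Delta\times N$.

\begin{lemma}\label{pole}
Let $\Omega'$ and $\Omega''$ be forms of the shape \eqref{shape} on
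$\Delta\times N$, and let $G$ be a holomorphic matrix on
$\Delta^*\times N$ with $\dd G=G\Omega'-\Omega''G$. Write
$G=\sum_{k\geq0}G_k$ with $G_k$ homogeneous of degree $k$ in $y$. Suppose
that $G_0$ is regular and $G$ is not. Then some $G_k$ is not regular. The
first such $G_k$ has a simple pole along $z=0$, and its residue
$\rho(t,y)\not\equiv0$ satisfies
\begin{equation}\label{intertwine}
\rho\,A'_a(0,t,0)=A''_a(0,t,0)\,\rho,\qquad a=0,\dots,m.
\end{equation}
\end{lemma}

\begin{proof}
In the Laurent series of $G$, some negative power of $z$ has a nonzero
coefficient, and this coefficient has a nonzero homogeneous part. So there
is a first $k$ with $G_k$ not regular, and $k\geq1$. The equation for $G$
consists of
\begin{gather*}
z\,\pa G/\pa y_\alpha=GB'_\alpha-B''_\alpha G,\\
z\pa_iG=GA'_i-A''_iG,\qquad z^2\pa_0G=GA'_0-A''_0G .
\end{gather*}
The terms of degree $k-1$ in the first line show that all
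$z\,\pa G_k/\pa y_\alpha$ are regular. By Euler's identity $zG_k$ is
regular, and then so are $z\pa_iG_k$ and $z^2\pa_0G_k$. Now the terms of
degree $k$ in the second line show that
$G_kA'_a(z,t,0)-A''_a(z,t,0)G_k$ is regular. So its residue vanishes, which
is \eqref{intertwine}.
\end{proof}

\begin{proof}[Proof of theorem \ref{unfolding}]
{\bf Part (I).} {\it There is an unfolding for which \eqref{period} is
bijective.}

Consider the unfoldings for which the map $T_0\wt M\to\End(K_0)$,
$X\mapsto\wt C_X$, is injective. By (IC), $H$ itself is one. Choose one for
which the image $L$ of this map has the largest dimension. Then $L$ contains
$\one$, $\UU$ and the square of each of its elements. Otherwise lemma
\ref{step}, applied to the chosen unfolding, would raise both $\dim\wt M$
and $\dim L$ by one.

The elements of $L$ commute, so $2FF'=(F+F')^2-F^2-F'^2$ shows that $L$ is
an algebra. By (GC), $L\zeta=K_0$. If $F\in L$ and $F\zeta=0$, then
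$FK_0=LF\zeta=0$. Thus \eqref{period} is bijective.

\medskip
{\bf Part (II).} {\it An unfolding $\wt\Omega$ for which \eqref{period} is
bijective is universal.}

Let $\Omega'$ be any unfolding. Represent the bases $\wt M$ and $M'$ by
polydiscs, with points $q$ and $p=(t,y)$. For $z\in\Delta^*$ let
$\wt S(z,q)$ be the parallel transport of $\dd+\wt\Omega$ from $(z,0)$ to
$(z,q)$ within $\{z\}\times\wt M$. It is an invertible holomorphic matrix on
$\Delta^*\times\wt M$. The form $\wt S^{-1}(\dd\wt S+\wt\Omega\wt S)$ is flat
and has only a $\dd z$-component. So it is independent of $q$ and equals
$\Omega^0:=A_0(z,0)\,\dd z/z^2$. Defining $S'(z,p)$ in the same way, we have
\[
\dd\wt S=\wt S\Omega^0-\wt\Omega\wt S,\qquad
\dd S'=S'\Omega^0-\Omega'S',\qquad \wt S=S'\ \mbox{ over }M .
\]
Let $\varphi:(M',0)\to(\wt M,0)$ be any holomorphic map which is the
identity on $M$, and shrink $M'$ so that $\varphi$ is defined on it. Then
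\begin{equation}\label{G}
G(z,p):=\wt S(z,\varphi(p))\,S'(z,p)^{-1}
\end{equation}
solves \eqref{gauge} on $\Delta^*\times M'$. It is the only solution,
because a solution is determined by its value at one point. Therefore
$\wt\Omega$ induces $\Omega'$ via $\varphi$ if and only if $G$ is regular
near the origin.

Define a holomorphic map $\Psi:M'\times\wt M\to\C^n$ by
\[
\Psi(p,q):=\Res_{z=0}\ \wt S(z,q)\,S'(z,p)^{-1}\zeta ,
\]
the residue being an integral over a fixed circle. If $G$ is regular, then
\begin{equation}\label{implicit}
\Psi(p,\varphi(p))=0 .
\end{equation}
For $X\in T_0\wt M$ we have $\pa_X\wt S(z,0)=-\wt\Omega(X)$. So the
derivative of $\Psi$ with respect to $q$ at $(0,0)$ is the bijection
$X\mapsto-\wt C_X\zeta$. Also $\Psi(p,p)=0$ for $p\in M$. By the implicit
function theorem exactly one germ $\varphi:(M',0)\to(\wt M,0)$ satisfies
\eqref{implicit}, and it is the identity on $M$.

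Suppose that for this $\varphi$ the matrix $G$ is not regular. Lemma
\ref{pole} with $\Omega''=\varphi^*\wt\Omega$ gives a residue
$\rho(t,y)\not\equiv0$ which commutes with all $A_a(0,t)$, since both forms
restrict to $\Omega$ on $y=0$. Equation \eqref{implicit} says
$\Res_{z=0}G\zeta=0$, so $\rho\zeta=0$. But (GC) is an open condition:
$\zeta$ is cyclic for the $A_a(0,t)$ for all small $t$. Hence
$\rho\equiv0$, a contradiction. So $\wt\Omega$ induces $\Omega'$ via
$\varphi$ and via no other map.

\medskip
{\bf Part (III).} {\it For a universal unfolding $\Omega'$ the map
\eqref{period} is bijective.}

Take $\wt\Omega$ from part (I). It is universal by part (II). The two
unfoldings induce each other, and by uniqueness the inducing maps are inverse
to one another. So $\varphi:(M',0)\to(\wt M,0)$ is an isomorphism. The polar
part of \eqref{gauge} at the origin gives $C'_X=\wt C_{\varphi_*X}$ for
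$X\in T_0M'$, and the claim follows.
\end{proof}

\section{A supplement on pairings}\label{s3}

\noindent
Lemma \ref{pole} also yields \cite[Lemma 3.2]{HM}, and with it theorem
\ref{unfolding} for structures with a pairing. Let $\sigma$ be the map
$z\mapsto-z$.

\begin{definition}\label{defTEP}
Let $w\in\Z$. A {\it $(TEP(w))$-structure} is a $(TE)$-structure with a
pairing between the fibers at $(z,t)$ and $(-z,t)$, $z\neq0$, whose matrix
is $z^wP(z,t)$, where $P$ is holomorphic and invertible at the origin and
\begin{equation}\label{pairing}
\sigma^*P^{tr}=P,\qquad
\dd P=P\,\sigma^*\Omega+\Bigl(\Omega^{tr}-w\frac{\dd z}{z}\one\Bigr)P .
\end{equation}
These equations say that the pairing is $(-1)^w$-symmetric and flat.
\end{definition}

\begin{lemma}
If a $(TEP(w))$-structure satisfies {\rm (GC)}, then its pairing extends
uniquely to any unfolding $\Omega'$ of the underlying $(TE)$-structure and
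makes it a $(TEP(w))$-structure.
\end{lemma}

\begin{proof}
Over $z\neq0$, parallel transport extends $P$ uniquely to a matrix $P'$
which satisfies \eqref{pairing} with $\Omega'$ in place of $\Omega$. Suppose
that $P'$ is not regular. Apply lemma \ref{pole} to $P'$ and the forms
$\sigma^*\Omega'$ and $w\frac{\dd z}{z}\one-(\Omega')^{tr}$. It gives a
residue $\rho\not\equiv0$ with $\rho A_a(0,t)=A_a(0,t)^{tr}\rho$. Regard
$\rho$ as a bilinear form. For $F,F'$ in the commutative algebra generated by
$\one$ and the $A_a(0,t)$ we get
\[
\rho(F\zeta,F'\zeta)=\rho(\zeta,FF'\zeta)=\rho(F'\zeta,F\zeta).
\]
So $\rho$ is symmetric by (GC). The first equation in \eqref{pairing} makes
the residue skew-symmetric. Thus $\rho\equiv0$, a contradiction. Hence $P'$
is regular, and it is invertible at the origin because $P$ is.
\end{proof}

\section{Frobenius manifolds from initial data}\label{s4}

\noindent
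We recall the initial data and the statement from \cite[ch.~4]{HM}. Then
we translate them into matrices and apply chapter \ref{s2}.

\begin{definition}\label{defFrob}
(a) A {\it Frobenius type structure} on a germ of a holomorphic vector
bundle $K\to(M,0)$ consists of a flat connection $\nabla^r$, a flat
nondegenerate symmetric bilinear form $g$, a flat $g$-skew endomorphism
$\VV$, a $g$-symmetric endomorphism $\UU$, and a 1-form $C$ with values in
the $g$-symmetric endomorphisms. In a flat frame, with $C_i:=C_{\pa_i}$, they
have to satisfy
\begin{equation}\label{FTS}
[C_i,C_j]=[C_i,\UU]=0,\quad \pa_iC_j=\pa_jC_i,\quad
\pa_i\UU=[C_i,\VV]-C_i .
\end{equation}

(b) A {\it Frobenius manifold} is a complex manifold with a holomorphic
metric $g$ whose Levi-Civita connection $\nabla^g$ is flat, a commutative
associative multiplication $\circ$ on the tangent bundle with a flat unit
field $e$, and a vector field $E$, subject to the following conditions. The
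endomorphisms $C_X:=-X\circ$ are $g$-symmetric,
$\nabla^g_X(C_Y)=\nabla^g_Y(C_X)$ for flat fields $X,Y$,
$\Lie_E(\circ)=\circ$, and $\Lie_E(g)=(2-d)g$ for some $d\in\C$. The
{\it natural structure} on its tangent bundle consists of $\nabla^g$, $g$,
$C$, $\UU:=E\circ$ and $\VV:=\nabla^gE-\frac{2-d}{2}\one$.
\end{definition}

\begin{theorem}\label{construction}
{\rm (Hertling--Manin)}
Let $K\to(M,0)$ carry a Frobenius type structure, and let $\zeta\in K_0$
satisfy {\rm (IC)}, {\rm (GC)} and
\begin{itemize}
\item[(EC)] $\VV\zeta=\frac d2\zeta$ for some $d\in\C$.
\end{itemize}
Then there are a germ of a Frobenius manifold $(\wt M,0)$, an embedding
$\iota:(M,0)\to(\wt M,0)$, and an isomorphism
$\kappa:K\to\iota^*T\wt M$ which sends $\zeta$ to $e|_0$ and the given
structure to the restriction of the natural one. The triple
$(\wt M,\iota,\kappa)$ is unique up to a unique isomorphism.
\end{theorem}

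In a flat orthonormal frame, a Frobenius type structure is the same as a
flat form
\begin{equation}\label{special}
\Omega=(\UU-z\VV)\frac{\dd z}{z^2}+\sum_iC_i\frac{\dd t_i}{z}
\end{equation}
in which $\UU$ and the $C_i$ are symmetric matrices independent of $z$, and
$\VV$ is a constant skew-symmetric matrix. Indeed, sorting
$\dd\Omega+\Omega\wedge\Omega=0$ by powers of $z$ gives exactly \eqref{FTS}.
Call such flat forms {\it special}.

\begin{lemma}\label{dictionary}
{\rm (a)} The natural structure of a Frobenius manifold is a Frobenius type
structure.

{\rm (b)} Let a special form over $(M,0)$ and a vector $\zeta\in\C^n$ with
{\rm (EC)} be given, such that $X\mapsto-C_X\zeta$ is an isomorphism
$TM\to K$. Then $(M,0)$ is a Frobenius manifold in such a way that this
isomorphism sends $e$ to $\zeta$ and the natural structure to the given one.
\end{lemma}

\begin{proof}
In both parts we will have coordinates in which $g$ is constant, and a
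multiplication $X\circ Y=-C_XY$ with $\pa_XC_Y=\pa_YC_X$ for constant
fields $X,Y$. For a vector field $E$ put $JX:=\pa_XE$ and $\UU=E\circ$. For
constant $X,Y$ one has $[E,X]=-JX$ and
$(\pa_X\UU)Y=\pa_E(X\circ Y)+(JX)\circ Y$. Therefore
\begin{align}
\Lie_E(g)(X,Y)&=g(JX,Y)+g(X,JY),\label{Lieg}\\
\Lie_E(\circ)(X,Y)&=\pa_E(X\circ Y)-J(X\circ Y)+(JX)\circ Y+X\circ JY
\nonumber\\
&=(\pa_X\UU-[C_X,J])Y.\label{Liec}
\end{align}

(a) Use flat coordinates. By \eqref{Lieg}, $\VV=J-\frac{2-d}{2}\one$ is skew.
So $g(\pa_X\pa_YE,Z)$ is symmetric in $X,Y$ and skew in $Y,Z$. Hence it
vanishes, and $\VV$ is constant. The last equation in \eqref{FTS} follows
from \eqref{Liec}. The other conditions are immediate from the axioms.

(b) The $\C^n$-valued 1-form $-C\zeta$ is closed by \eqref{FTS}. Take a
primitive of it as coordinate system. Then $TM=K$ and $C_X\zeta=-X$. The
metric $g$ is constant, so $\nabla^g=\dd$. The product
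$X\circ Y:=-C_XY=C_XC_Y\zeta$ is commutative and has the flat unit
$e:=\zeta$. It is associative, because it is commutative and
$X\circ(Y\circ Z)=C_XC_YZ$ is symmetric in $X,Y$. For $E:=\UU\zeta$ one finds
$E\circ X=-C_X\UU\zeta=\UU X$ and
\[
JX=([C_X,\VV]-C_X)\zeta=\VV X+\tfrac{2-d}{2}X .
\]
Now \eqref{Lieg} gives $\Lie_E(g)=(2-d)g$, and \eqref{Liec} with \eqref{FTS}
gives $\Lie_E(\circ)=\circ$.
\end{proof}

\begin{proof}[Proof of theorem \ref{construction}]
Fix a flat orthonormal frame of $K$, and let $\Omega$ be the form
\eqref{special}.

\medskip
{\bf Part (I).} {\it Existence.}
Each of the three unfoldings in lemma \ref{step} leads from special forms
to special forms. For $F=\one$ this is clear. For $F=\UU$, change the frame
of the pullback by the orthogonal matrix $e^{y\VV}$. The result is the special
form
\[
e^{-y}e^{-y\VV}\Bigl(\UU\frac{\dd z}{z^2}+\sum_iC_i\frac{\dd t_i}{z}
+\UU\frac{\dd y}{z}\Bigr)e^{y\VV}-\VV\frac{\dd z}{z}.
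\]
For $F=C_X^2$, first solve \eqref{hopf} with the initial values
$\UU,C_1,\dots,C_m$. The system and these values do not contain $z$ and are
invariant under transposition. By uniqueness the solution is independent of
$z$ and symmetric. Subtracting $z\VV$ from $A_0$ gives again a solution,
because $A_0$ enters \eqref{hopf} only through $\pa_yA_0$ and $\pa_1A_0$. This
is the solution used in lemma \ref{step}, so that unfolding is special.

Hence part (I) of the proof of theorem \ref{unfolding} can be carried out
with special unfoldings only. It gives a special unfolding over some $\wt M$,
with the same $\VV$, for which \eqref{period} is bijective. Lemma
\ref{dictionary} (b) makes $\wt M$ a Frobenius manifold. Take for $\iota$ the
inclusion and for $\kappa$ the inverse of $X\mapsto-\wt C_X\zeta$ along $M$.

\medskip
{\bf Part (II).} {\it Uniqueness.}
Let $(\wt M,\iota,\kappa)$ and $(M',\iota',\kappa')$ be any two triples as in
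the theorem. Write both germs as $(M\times\C^l,0)$ so that the embeddings
become the inclusion. The images of the frame of $K$ extend to flat
orthonormal frames of the two tangent bundles. By lemma \ref{dictionary} (a)
the natural structures give special unfoldings $\wt\Omega$ and $\Omega'$ of
$\Omega$. In these frames the unit field is the constant column $\zeta$, and
a tangent vector $X=X\circ e$ is the column $-C_X\zeta$. So by theorem
\ref{unfolding}, $\wt\Omega$ induces $\Omega'$ via a unique map $\varphi$.

For a special form the parallel transport $S$ along the base solves
$\pa_XS=-z^{-1}C_XS$ with $C$ independent of $z$. So $S$ and $S^{-1}$ are
entire functions of $1/z$ with the value $\one$ at $z=\infty$. For fixed $p$,
the regular matrix $G$ in \eqref{G} is therefore holomorphic on $\P^1$ and
equal to $\one$ at $\infty$. By Liouville's theorem $G=\one$, that is,
$\Omega'=\varphi^*\wt\Omega$.

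In particular $C'_X\zeta=\wt C_{\varphi_*X}\zeta$, so $\varphi_*$ has the
matrix $\one$ in the two frames. Thus $\varphi$ is an isomorphism of germs.
It is compatible with $\iota',\iota$ and $\kappa',\kappa$, and it preserves
$g$, $\circ$, $e$ and $E=\UU e$. Conversely, any isomorphism of the triples
sends the one flat frame to the other. So it pulls $\wt\Omega$ back to
$\Omega'$ and must be $\varphi$.
\end{proof}

\end{document}
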